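\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pbar}{\bar{p}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A short proof of the capacity of online (causal) binary channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An online (or causal) adversary watches a binary codeword of length $n$ as it is sent, and may corrupt up to $pn$ of its bits, each time without seeing the bits still to come. Chen, Jaggi and Langberg determined the capacity of this channel for bit-flips and for erasures.

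We give a short, self-contained proof that treats both models at once. Each codeword gets a running score against the received word. Among the codewords that could have been sent, the decoder picks the one whose score first reaches a fixed level. A wrong codeword can win only if it is correlated with the true one after it has reached that level, and by then it belongs to a short list that was fixed before the sender's remaining random choices. The code needs two properties, and both follow from one union bound. For completeness we also include a short proof of the converse.
\end{abstract}

\section{Introduction}

How much can be sent over a channel that corrupts a $p$-fraction of the bits depends on what the channel knows. An \emph{oblivious} channel does not see the codeword and is no more harmful than random noise. An \emph{omniscient} channel sees all of it in advance, and finding the optimal rate is then the classical rate-versus-distance problem. The \emph{causal} (or \emph{online}) channel lies between the two.

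In the causal model a sender (Alice) encodes a message into $n$ bits, using private randomness if she wishes. An adversary (Calvin) reads these bits in order and must settle the fate of each before reading the next. He may flip at most $pn$ of them in the \emph{bit-flip} model, or replace at most $pn$ of them by the symbol $\Lambda$ in the \emph{erasure} model. The receiver (Bob), who shares no secret with Alice, must recover every message with high probability. Precise definitions are in Section~\ref{sec:model}.

\subsection{Our Results}

We give a new proof of the two main theorems of Chen, Jaggi and Langberg~\cite{CJL15}. Logarithms are to base $2$, and $H$ is the binary entropy function.

\begin{theorem}[\cite{CJL15}]\label{thm:flip}
Write $\alpha(p,\pbar)=1-4(p-\pbar)$. The causal bit-flip channel has capacity
\[
C^{flip}_p=\min_{\pbar\in[0,p]}\ \alpha(p,\pbar)\left(1-H\left(\frac{\pbar}{\alpha(p,\pbar)}\right)\right)
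\]
for $0\le p<1/4$, and capacity $0$ for $p\ge 1/4$.
\end{theorem}

\begin{theorem}[\cite{CJL15}]\label{thm:erase}
The causal erasure channel has capacity $C^{erase}_p=1-2p$ for $0\le p<1/2$, and capacity $0$ for $p\ge 1/2$.
\end{theorem}

The contribution of~\cite{CJL15} is achievability, the upper bounds being quoted there from~\cite{DJLS13,BS14}. We prove achievability in Section~\ref{sec:analysis} and reprove the upper bounds in Appendix~\ref{app:converse}. Beyond elementary probability, we use only the two standard inequalities
\begin{gather}
\frac{2^{tH(d/t)}}{t+1}\le\binom td\le 2^{tH(d/t)}\qquad (0\le d\le t),\label{eq:binom}\\
\Pr[\zeta_1+\dots+\zeta_b>u]\le e^{-u^2/(2b)}\qquad(u>0),\label{eq:hoeffding}
\end{gather}
where the $\zeta_i$ are independent uniform signs (Hoeffding's inequality).

The proof also shows that $O(\log n)$ private random bits suffice to approach capacity. Exponentially small error, and robustness to a small lookahead (sketched in~\cite{CJL15}), follow by changing parameters; see Remarks~\ref{rem:secrets} and~\ref{rem:lookahead}.

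\subsection{Previous Work}

For causal bit-flips, Langberg, Jaggi and Dey~\cite{LJD09} proved the upper bound $\min\{1-H(p),(1-4p)^+\}$, and Haviv and Langberg~\cite{HL11} showed that the Gilbert--Varshamov rate can be exceeded. The tight upper bounds are due to Dey, Jaggi, Langberg and Sarwate~\cite{DJLS13} for bit-flips and to Bassily and Smith~\cite{BS14} for erasures.

The matching codes of~\cite{CJL15} consist of chunks, each encoded with a fresh secret. Bob list-decodes a prefix of the received word and runs a consistency test on the suffix. For bit-flips he repeats this at successive chunk ends, with radii given by a reference trajectory. The analysis locates the point at which Calvin's own trajectory meets the reference one, and shows that the suffix code is good against every possible list. Erasures are handled by a separate analysis. The prefix-and-suffix scheme was later extended to $q$-ary errors and erasures~\cite{CJL19}, quadratic constraints~\cite{LDJLS18}, added random noise~\cite{SRL21} and general state-deterministic channels~\cite{ZJLS22}. See~\cite{DJLSZ24} for a survey of the area. We know of no earlier proof that avoids this scheme.

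We keep from~\cite{CJL15} the chunked random code and the central observation that a list determined by the past is independent of future secrets. Our score level is their reference trajectory in different coordinates. What is new is the decoding rule and its analysis, which rest on ideas familiar in other settings. Decoding to the first codeword whose score crosses a threshold is standard in variable-length coding~\cite{PPV11}. Our condition on pairs of messages resembles the defining property of identification codes~\cite{AD89}, and we use it much as hashing is used to prune a list in~\cite{Gur03,Lan04}.

\subsection{Proof Technique}

Consider bit-flips, and write bits as $\pm1$. Reading from left to right, give a codeword $+1$ for each agreement with the received word and $-3$ for each disagreement. Any codeword that could have been sent finishes with at least $(1-4p)n$ points. We fix a level $h$ slightly below this, and Bob chooses, among those codewords, the first to reach $h$.

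A random word reaches $h$ with probability at most about $2^{-nC^{flip}_p}$; the minimum over $\pbar$ in the capacity formula picks out the likeliest time to do so. Hence, below capacity, only a few messages ever reach $h$.

Now suppose a wrong codeword $\bx'$ reaches $h$ at time $t$, no later than the true codeword $\bx$. Both must still gain points after time $t$. Their average gain in position $i$ is at most $x_ix'_i$, so they are positively correlated after time $t$. But from time $t$ on, the message of $\bx'$ is on a short list that is already known, and each fresh chunk of $\bx$ is very likely to be almost uncorrelated with every chunk of every wrong message on that list.

Since the two codewords are compared directly, we never need to know when Calvin spends his budget. This removes the iterative decoder, the suffix test and the case analysis of trajectories. Since we control the chunks one pair of messages at a time, there is no union bound over lists. For erasures the penalty $-3$ becomes $-1$, and the argument is the same.

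\subsection{Structure}

Section~\ref{sec:model} describes the channels, the code and the decoder. Section~\ref{sec:analysis} contains the whole achievability proof. Appendix~\ref{app:converse} contains the converse.

\section{Model}\label{sec:model}

\paragraph{Channel Model:}
Let $[n]=\{1,\dots,n\}$. The input alphabet is $\{\pm1\}$. The output alphabet $\cY$ is $\{\pm1\}$ for bit-flips and $\{\pm1,\Lambda\}$ for erasures. The \emph{corrupted version} of a bit $a$ is $-a$ in the first model and $\Lambda$ in the second. On input $\bx\in\{\pm1\}^n$, Calvin sets each $y_i$ to $x_i$ or to its corrupted version, as a function of $x_1,\dots,x_i$ and his own coins. He corrupts at most $pn$ positions in all.

A code consists of a randomized encoder from a message set $\cU$ to $\{\pm1\}^n$ and a decoder $\cY^n\to\cU$, both known to Calvin. Its \emph{probability of error} is the largest probability, over all messages and all strategies of Calvin, that Bob's output is wrong. A rate $R$ is \emph{achievable} if for all $\xi,\beta>0$ and all large $n$ some code has $|\cU|\ge 2^{n(R-\beta)}$ and probability of error at most $\xi$. The \emph{capacity} is the supremum of the achievable rates.

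To treat the two models together, put
\[
w=4\ \text{ for bit-flips},\qquad w=2\ \text{ for erasures},
\]
and for $0\le p<1/w$ let $C(p)$ denote the expression in Theorem~\ref{thm:flip} or Theorem~\ref{thm:erase} respectively. Then $C(p)\le 1-wp$ (for bit-flips, take $\pbar=0$). Also $C$ is continuous on $[0,1/w)$: for bit-flips, substituting $\pbar=up$ makes it the minimum over $u\in[0,1]$ of a continuous function of $(p,u)$.

\paragraph{Random code distribution:}
Fix $0\le p<1/w$ and $0<R<C(p)$. By continuity we can fix a positive integer $K$ with
\begin{equation}\label{eq:K}
p+\frac{2}{wK}<\frac1w\qquad\text{and}\qquad R<C\Big(p+\frac{2}{wK}\Big).
\end{equation}
For large $n$ let
\[
\cU=\big[\lceil 2^{nR}\rceil\big],\qquad N=n^3,\qquad h=\big\lfloor(1-wp-2/K)\,n\big\rfloor\ge1 .
\]
Split $[n]$ into consecutive intervals $I_1,\dots,I_K$, the \emph{chunks}, each of length $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$. For each $j\in[K]$, message $m\in\cU$ and \emph{secret} $s\in[N]$, choose a sub-codeword $\cC_j(m,s)\in\{\pm1\}^{I_j}$ uniformly and independently.

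\paragraph{Encoder:}
To send $m$, Alice draws independent uniform secrets $s_1,\dots,s_K\in[N]$ and transmits the concatenation
\[
\cC_1(m,s_1)\circ\cdots\circ\cC_K(m,s_K).
\]
These $N^K$ words are the \emph{codewords of $m$}. We regard each codeword as labelled by its message.

\paragraph{Decoding process:}
For a bit $a$ and a symbol $b\in\cY$ let
\[
\sigma(a,b)=
\begin{cases}
1 & \text{if } b=a,\\
1-w & \text{if $b$ is the corrupted version of $a$},\\
-\infty & \text{otherwise (that is, $b=-a$ in the erasure model).}
\end{cases}
\]

\begin{definition}
For $\bx\in\{\pm1\}^n$ and $\by\in\cY^n$, the \emph{score} at time $t$ and the \emph{crossing time} are
\[
S_t(\bx,\by)=\sum_{i\le t}\sigma(x_i,y_i),\qquad \tau(\bx,\by)=\min\{t\in[n]:S_t(\bx,\by)=h\},
\]
with $\min\emptyset=\infty$. The word $\bx$ is \emph{feasible} for $\by$ if $\by$ arises from $\bx$ by at most $pn$ corruptions, or equivalently if $S_n(\bx,\by)\ge(1-wp)n$.
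\end{definition}

On receiving $\by$, Bob selects \emph{a feasible codeword with the smallest crossing time} and outputs its message. Ties are broken by any fixed rule. The transmitted codeword is always feasible, so there is one to select.

\paragraph{Adversarial behavior:}
Calvin may know the message. Apart from his budget, we use only the following consequence of causality. Once the message and his coins are fixed, the symbols received before chunk $I_j$ are a function of $s_1,\dots,s_{j-1}$.

\section{Code Analysis}\label{sec:analysis}

Claims~\ref{cl:rare} and~\ref{cl:corr} concern the score alone. Claim~\ref{cl:code} fixes the code, and Claim~\ref{cl:decode} shows that Bob succeeds.

\subsection{Crossing times}

Define $p_n\in[0,1/w)$ by $h=(1-wp_n)n$. Note that $p_n\to p+2/(wK)$ as $n\to\infty$.

\begin{claim}\label{cl:rare}
For every $\by\in\cY^n$, a uniformly random $\bx\in\{\pm1\}^n$ satisfies
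\[
\Pr[\tau(\bx,\by)<\infty]\le n\,2^{-nC(p_n)}.
\]
\end{claim}

\begin{proof}
It suffices to show that $\Pr[S_t(\bx,\by)=h]\le 2^{-nC(p_n)}$ for each $t\in[n]$.

For erasures, $S_t=h$ requires that at least $h$ of $y_1,\dots,y_t$ be unerased and that $\bx$ agree with all the unerased ones. This has probability at most $2^{-h}=2^{-nC(p_n)}$.

For bit-flips, $S_t=h$ means that $\bx$ and $\by$ differ in exactly $d=(t-h)/4$ of the first $t$ positions, so we may assume that $d$ is a nonnegative integer. Put $\pbar=d/n$. Then $\pbar\le p_n$ because $t\le n$, and $t=h+4d=\alpha(p_n,\pbar)\,n$. By~\eqref{eq:binom} the probability is
\[
\binom td2^{-t}\le 2^{-t(1-H(d/t))}\le 2^{-nC(p_n)}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:corr}
Let $\bx$ and $\bx'$ be feasible for $\by$, and let $t=\tau(\bx',\by)\le\tau(\bx,\by)$. Then $t<\infty$ and
\[
\sum_{i>t}x_ix'_i\ge \frac{2n}{K}.
\]
\end{claim}

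\begin{proof}
Both scores start at $0$, move by integer steps that are at most $+1$, and finish at or above $h+2n/K$. So each visits $h$, and does not exceed $h$ up to its first visit. In particular both are at most $h$ at time $t$, and each gains at least $2n/K$ afterwards. On the other hand, for every $i$,
\[
\sigma(x_i,y_i)+\sigma(x'_i,y_i)\le 2x_ix'_i .
\]
Indeed, if $x_i=x'_i$ the left side is at most $2$. If $x_i\ne x'_i$ it equals $1-3$ for bit-flips, and it equals $-1-1$ for erasures, since feasibility then forces $y_i=\Lambda$. Summing over $i>t$ proves the claim.
\end{proof}

\subsection{Properties of the code}

\begin{definition}
The \emph{list} $\cL(\by)$ is the set of messages that have a codeword $\bx$, feasible or not, with $\tau(\bx,\by)<\infty$. For $j\in[K]$ and messages $m\ne m'$, a secret $s$ is \emph{$(j,m,m')$-bad} if
\[
\big\langle \cC_j(m,s),\,\cC_j(m',s')\big\rangle>\frac{n}{K^2}\qquad\text{for some } s'\in[N].
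\]
\end{definition}

\begin{claim}\label{cl:code}
For all large $n$ there is a code in which
\begin{itemize}
\item[(a)] $|\cL(\by)|<n$ for every $\by\in\cY^n$, and
\item[(b)] for every $j$ and all $m\neq m'$, fewer than $n$ secrets are $(j,m,m')$-bad.
\end{itemize}
\end{claim}

\begin{proof}
If independent events have probabilities summing to at most $\mu$, then the probability that $n$ or more of them occur is at most $\mu^n$, by a union bound over $n$-tuples of distinct events. We apply this twice to the random code.

For (a), fix $\by$. The events $m\in\cL(\by)$, for $m\in\cU$, are independent. Each codeword is uniform, so by Claim~\ref{cl:rare} their probabilities sum to at most
\[
\mu_1=|\cU|\,N^K\, n\,2^{-nC(p_n)}.
\]
By~\eqref{eq:K} and the continuity of $C$, we have $\mu_1\to0$.

For (b), fix $j,m,m'$ and condition on the sub-codewords of $m'$. The events ``$s$ is bad'', for $s\in[N]$, are then independent. Each inner product is a sum of at most $n$ independent uniform signs, so by~\eqref{eq:hoeffding} their probabilities sum to at most
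\[
\mu_2=N^2e^{-n/(2K^4)}\to0 .
\]

There are at most $3^n$ words $\by$ and at most $K4^n$ triples $(j,m,m')$. Hence (a) or (b) fails with probability at most $(3\mu_1)^n+K(4\mu_2)^n$, which tends to $0$.
\end{proof}

\subsection{Success of Bob's decoding}

\begin{claim}\label{cl:decode}
A code satisfying (a) and (b) has probability of error at most $Kn^2/N$.
\end{claim}

\begin{proof}
Fix the message $m$, Calvin's strategy and his coins, so that only $s_1,\dots,s_K$ are random. Let $\bx$ and $\by$ be the transmitted and received words. For $j\in[K]$ let
\[
\cL_j=\{m'\ne m:\ \text{some codeword $\bx'$ of $m'$ has }\tau(\bx',\by)<\min I_j\}.
\]
This set depends only on the symbols received before $I_j$, and hence only on $s_1,\dots,s_{j-1}$. It lies in $\cL(\by)$, so it has fewer than $n$ elements by (a). Let $E_j$ be the event that $s_j$ is $(j,m,m')$-bad for some $m'\in\cL_j$. As $s_j$ is uniform and independent of $\cL_j$, property (b) gives $\Pr[E_j]\le n^2/N$. It remains to show that Bob is right whenever no $E_j$ occurs.

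Suppose that no $E_j$ occurs, yet Bob selects a codeword $\bx'$ of a message $m'\ne m$. Since $\bx$ is feasible, $t=\tau(\bx',\by)\le\tau(\bx,\by)$, and Claim~\ref{cl:corr} applies. The positions after $t$ consist of the rest of the chunk containing $t$, which has fewer than $n/K$ positions, and of whole chunks $I_j$ with $\min I_j>t$. For each such chunk $m'\in\cL_j$, so $s_j$ is not $(j,m,m')$-bad, and $\sum_{i\in I_j}x_ix'_i\le n/K^2$. Therefore
\[
\sum_{i>t}x_ix'_i<\frac nK+K\cdot\frac n{K^2}=\frac{2n}{K},
\]
contradicting Claim~\ref{cl:corr}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:flip} and~\ref{thm:erase}]
Let $p<1/w$ and $0<R<C(p)$. For every large $n$, Claims~\ref{cl:code} and~\ref{cl:decode} give a code with at least $2^{nR}$ messages and probability of error at most $K/n$. So the capacity is at least $C(p)$. The matching upper bounds, including those for $p\ge1/w$, are the results of~\cite{DJLS13,BS14}, and are proved again in Appendix~\ref{app:converse}.
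\end{proof}

\begin{remark}\label{rem:secrets}
Alice's secrets amount to $3K\log n$ bits. Claim~\ref{cl:code} needs only that $\mu_1,\mu_2\to0$, which remains true for $N=\lfloor2^{\gamma n}\rfloor$ with a small enough constant $\gamma>0$. With this choice the probability of error is exponentially small, as in~\cite{CJL15}.
\end{remark}

\begin{remark}\label{rem:lookahead}
Suppose Calvin sees $\ell\le\lambda n$ bits ahead, where $p+\lambda/w<1/w$. Then every rate below $C(p+\lambda/w)$ is achievable. Choose $K$ and $h$ with $p+\lambda/w$ in place of $p$, and leave the definition of feasibility unchanged. The bound of Claim~\ref{cl:corr} becomes $\lambda n+2n/K$. In Claim~\ref{cl:decode}, define $\cL_j$ by the condition $\tau(\bx',\by)+\ell<\min I_j$, so that it is still a function of $s_1,\dots,s_{j-1}$. The first $\ell$ positions after $t$ contribute at most $\lambda n$ to the sum, and the remaining ones less than $2n/K$ as before.
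\end{remark}

\section{Conclusion}

Both causal capacities come from one decoding rule, and the capacity formula enters only through the chance that a random word's score reaches a fixed level. The proof is existential and the decoder searches the whole codebook, so it does not address the question raised in~\cite{CJL15} of computationally efficient codes. It may be useful for that question that the only requirements on the code are a list-size bound and a condition on pairs of messages.

\appendix
\section{The converse}\label{app:converse}

We use the babble-and-push attack of~\cite{DJLS13}, whose erasure counterpart is the attack of~\cite{BS14}. Those papers analyze it with entropy estimates and the Plotkin bound. Here we use instead the expected distance between two independent codewords, as Guruswami and Smith do for $p>1/4$~\cite[Appendix~C]{GS10}, together with the collision probability of Bob's posterior. The latter quantity is also used in~\cite{BPDK26} for authentication.

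\begin{claim}\label{cl:converse}
Let $0\le p'<\min\{p,1/w\}$ and $R>C(p')$. Against any code with $|\cU|\ge2^{nR}$, Calvin can use at most $pn$ corruptions to make Bob err on a uniformly random message with probability at least $\frac12(1-p'/p)-o(1)$. The $o(1)$ term does not depend on the code.
\end{claim}

\begin{proof}
For bit-flips let $\pbar\in[0,p']$ attain the minimum defining $C(p')$, and for erasures let $\pbar=0$. With $\alpha=1-w(p'-\pbar)$, we have $C(p')=\alpha(1-H(\pbar/\alpha))$ in both cases. Let $t=\lceil\alpha n\rceil$ and $d=\lfloor\pbar n\rfloor$, so that $d\le t\le n$. By~\eqref{eq:binom},
\begin{equation}\label{eq:volume}
2^t\Big/\binom td=2^{nC(p')+o(n)}.
\end{equation}
Let $M$ be the message and $X$ its encoding.

\emph{Babble.} Calvin flips a uniformly random set of $d$ of the first $t$ bits (none, in the erasure model). Let $V\in\{\pm1\}^t$ be the received prefix. He then draws $(M',X')$ from the conditional law of $(M,X)$ given $V$. Thus $(M,X)$ and $(M',X')$ are independent and identically distributed given $V$. Since $\Pr[M=m,V=v]\le1/\big(|\cU|\binom td\big)$, it follows from~\eqref{eq:volume} that
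\begin{equation}\label{eq:collision}
\Pr[M=M']=\sum_{v,m}\Pr[M=m,V=v]\,\Pr[M=m\mid V=v]\le\frac{2^t}{|\cU|\binom td}=o(1).
\end{equation}

\emph{Push.} After time $t$, Calvin leaves alone the positions where $X$ and $X'$ agree. In the erasure model he erases the others. In the bit-flip model, at successive disagreements he outputs alternately the bit of one word and the bit of the other, starting with the word that has $+1$ at the first disagreement after time $t$. Both rules are causal. He stops corrupting if he would otherwise exceed his budget.

Let $D$ be the number of disagreements after time $t$. The complete push costs $D$ erasures or at most $\lceil D/2\rceil$ flips, so the complete attack costs at most $Z=d+2D/w+1$. Two independent, identically distributed bits differ with probability at most $1/2$. Hence $\E D\le(n-t)/2$, and
\[
\E Z\le\pbar n+\frac{n-t}{w}+1\le p'n+1 .
\]
By Markov's inequality, the event $G=\{Z\le pn\}$ has probability at least $1-p'/p-o(1)$.

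On $G$ the attack is completed, and the received word is a function of $(V,X,X')$ that is symmetric in $X$ and $X'$. Exchanging $(M,X)$ with $(M',X')$ preserves both $G$ and the joint distribution. So Bob's output $\hat M$ satisfies $\Pr[G,\hat M\ne M]=\Pr[G,\hat M\ne M']$. When $M\ne M'$, his output differs from at least one of them. Therefore, by~\eqref{eq:collision},
\[
2\Pr[\hat M\ne M]\ge\Pr[G,\,M\ne M']\ge 1-p'/p-o(1).\qedhere
\]
\end{proof}

Fixing Calvin's coins and the message suitably gives a deterministic strategy and a single message with at least this probability of error. Hence the capacity is at most $C(p')$ for every $0\le p'<\min\{p,1/w\}$. For $0<p<1/w$, letting $p'\uparrow p$ bounds it by $C(p)$. For $p\ge1/w$, letting $p'\uparrow1/w$ bounds it by $0$, since $C(p')\le1-wp'$. For $p=0$, Bob receives one of at most $2^n$ words, so the capacity is at most $1=C(0)$.

\end{document}
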